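# Multigravity Bounded by the Karch–Randall Spectrum

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, we determine how far the ultralight gravitons of brane-world multigravity can be separated from the rest of the Kaluza–Klein tower. We consider compact warped $AdS_4$ vacua of Einstein gravity, with radius $H^{-1}$ and any number of extra dimensions, whose sources obey the null energy condition. Firstly, we show that above any number $j$ of ultralight gravitons the masses obey $m_{j+k}^2\le k(k+3)H^2+o(H^2)$, uniformly in the warping and in the dimension. Secondly, we find the optimal correction for bigravity, $m_i^2\le(i-1)(i+2)H^2+(1^2+\dots+i^2)\,m_1^2+o(m_1^2)$. Both coefficients are attained, at every level, by the five dimensional "++" model. Finally, we discuss the consequences for the crystal universe and for flat models in six dimensions.

## 1 Introduction

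In the multigravity scenario, part of the force that we observe is carried by massive gravitons which are much lighter than the remaining Kaluza–Klein (KK) states. Its brane-world realizations are collected in the thesis of Papazoglou [1]. The flat five dimensional models need moving negative tension branes and contain ghosts. This is avoided by the "++" model [2], which has two $AdS_4$ branes of positive tension and is a compact relative of the Karch–Randall model [3]. As its first massive graviton becomes light, the higher levels tend to $k(k+3)H^2$. The tower therefore begins at the curvature scale, and the mass of the light state is hidden at distances beyond $H^{-1}$. It was proposed in [1] that six dimensions remove this difficulty.

Bigravity has since been embedded in string theory [4], again with a tower at the scale $H$. General bounds were obtained by De Luca, De Ponti, Mondino and Tomasiello [5–8], who recognized the energy condition as a curvature bound with negative effective dimension [6]. The result closest to ours is Proposition 4.1 of [7]. For a vacuum of infinite warped volume with a very light graviton, it bounds the next squared mass by
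$$\tfrac{3528}{25}\left(|\Lambda_4|+(D-2)\sup|dA|^2\right),$$
where $e^{A}$ is the warp factor and $|\Lambda_4|\sim H^2$. The related bounds in [5, 8] also contain $\sup|dA|$. This quantity need not stay finite as the graviton becomes light: in the "++" model it grows as $H^2/m_1$. For Minkowski vacua, amplitude sum rules limit the ratio of consecutive masses to two [9], and there are related results for convex domains [10]. These do not determine the spectrum when $m_1\ll H$.

In this paper we will remove the dependence on the warping and find the optimal constants. Let $0=m_0<m_1\le m_2\le\dots$ be the graviton masses, counted with multiplicity. For every background of section 2.1 we will prove that
$$m_{j+k}^2\le k(k+3)H^2+C_k\left(H^{3/2}m_j^{1/2}+m_j^2\right),\qquad j,k\ge1,\tag{1.1}$$
and that
$$m_i^2\le(i-1)(i+2)H^2+\frac{i(i+1)(2i+1)}{6}\,m_1^2+C_i\,m_1^2\left(\frac{m_1}{H}\right)^{2/7},\qquad i\ge2.\tag{1.2}$$
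The constants $C_k$, $C_i$ depend only on their index. They do not depend on $j$, on the dimension or on the geometry. The "++" model saturates the first two terms of (1.2) for all $i$. In particular,
$$m_2^2\le4H^2+5m_1^2+o(m_1^2),$$
and neither the 4 nor the 5 can be lowered.

In section 2 we will describe the backgrounds and the "++" model. In section 3 we will introduce an auxiliary function which locates a throat in the internal space. It comes from a smoothed free boundary problem of Alt–Caffarelli type [11], and we control it by the gradient comparison method of Modica, Kröger and Bakry–Qian [12]. The special role of a $\cosh$ throat has a precedent in the theorem of Li and Wang on ends of manifolds [13]. Sections 4 and 5 contain the proofs of (1.1) and (1.2), and section 6 their consequences.

Throughout we use the mostly plus signature. We set $H=1$, except where it is displayed, and write $\lambda_i=m_i^2$.

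## 2 The warped backgrounds

### 2.1 The general setup

We consider Einstein gravity in $D\ge5$ dimensions with minimally coupled matter, and the vacuum metric
$$ds^2=e^{2A}\left(ds^2_{AdS_4}+ds^2_Y\right).\tag{2.1}$$
The internal space $Y$ is smooth, compact and connected, and $A$ is a smooth function on it. It may have a boundary, where end-of-the-world branes sit. We assume that the bulk matter and the branes obey the null energy condition (NEC). Interior branes are taken to be thick. Since our constants do not depend on the thickness, the bounds persist in any thin limit in which the masses converge.

With $F=(D-2)A$, the graviton masses are the eigenvalues of the problem [14]
$$-\mathcal L\psi_i=\lambda_i\psi_i,\qquad \mathcal L=\nabla^2+\nabla F\cdot\nabla,\tag{2.2}$$
with Neumann boundary conditions. All integrals, volumes and norms on $Y$ refer to the measure $e^Fd{\rm vol}_Y$, normalized to one. We write $E(\xi)=\int|\nabla\xi|^2$.

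As we recall in Appendix A, the NEC makes $\partial Y$ convex and implies, for any smooth $w$,
$$\tfrac12\mathcal L|\nabla w|^2\ge w_{ee}^2-\tfrac13(\mathcal Lw-w_{ee})^2+\nabla w\cdot\nabla\mathcal Lw-3|\nabla w|^2.\tag{2.3}$$
This holds wherever $\nabla w\neq0$, and $w_{ee}$ is the component of the Hessian along $e=\nabla w/|\nabla w|$.

### 2.2 The "++" bigravity model

In conformal coordinates the symmetric "++" model is the interval $|z|\le L<\pi/2$ with $e^A=1/\cos z$. It is convenient to define
$$t=\tfrac32\int_0^z\cos^3z'\,dz'\in(-1,1),\qquad s(t)=\tfrac32\cos^3z,\qquad G(t)=\tfrac12s(t)^2.\tag{2.4}$$
The branes sit at $t=\pm\ell$ with $\ell=t(L)$, and $\mathcal L=s^2\partial_t^2$. From $G'=-\frac92\cos^2z\sin z$ and $G''=6\tan^2z-3$ we find
$$tG'\le0,\qquad G''+3=\frac{G'^2}{3G}.\tag{2.5}$$

We denote the nonzero eigenvalues of this model by $\mu_i(L)$. The derivative $h=\partial_t\psi$ of a massive wavefunction obeys
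$$-(s^2h')'=\mu h,\qquad h(\pm\ell)=0.\tag{2.6}$$
In Appendix B we solve this equation and obtain, as $L\to\pi/2$,
$$\mu_i(L)=(i-1)(i+2)+\tfrac12i(i+1)(2i+1)\cos^2L+o(\cos^2L).\tag{2.7}$$
Thus $\mu_1\simeq3\cos^2L$, in agreement with [1, 2]. Eliminating $L$, we recover exactly the first two terms of (1.2).

## 3 The throat function

We fix $0<\ell<b<1$ and a smooth nondecreasing function $\chi$, equal to 0 for $t\le\ell$ and to 1 for $t\ge b$. For $w\in H^1(Y)$ we define
$$p_\pm(w)=\int\chi(\pm w),\qquad v(w)=1-p_+-p_-.\tag{3.1}$$
One may think of $p_\pm$ as the volumes of two universes and of $v$ as the volume of the throat between them. Indeed,
$$p_\pm\le{\rm vol}\{\pm w>\ell\},\qquad {\rm vol}\{|w|\le\ell\}\le v\le{\rm vol}\{|w|<b\}.$$

We will minimize $\frac12E(w)$ plus a function of $p_\pm$, possibly with closed constraints on $p_\pm$. A minimizer exists because $H^1$ embeds compactly in $L^2$. Truncating $w$ to $[-b,b]$ leaves $p_\pm$ unchanged and does not increase $E$, so we always take $|w|\le b$.

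### 3.1 Flux conservation

The variations $w\to w+\epsilon\varphi(w)$, with $\varphi\in C_c^\infty(-\ell,\ell)$ and $\epsilon$ small, do not change $p_\pm$. A minimizer therefore obeys $\int\varphi'(w)|\nabla w|^2=0$. This means that there is a constant flux $\Phi$ such that
$$\int\varphi(w)|\nabla w|^2=\Phi\int_{-\ell}^{\ell}\varphi\,dt\tag{3.2}$$
for every bounded $\varphi$ supported in $[-\ell,\ell]$. In particular $2\ell\Phi\le E(w)$. If $p_\pm>0$, the truncation of $w$ to $[-\ell,\ell]$ is not constant, and so $\Phi>0$.

### 3.2 The gradient bound

Let $|w|\le b$ solve $\mathcal Lw=-W'(w)$ with Neumann conditions, where $W$ is smooth and
$$0\le W<G(b),\qquad tW'(t)\ge0.\tag{3.3}$$
By elliptic regularity $w$ is smooth. We will show that
$$|\nabla w|\le s(w).\tag{3.4}$$

Let $P=\frac12|\nabla w|^2+W(w)$ and let $R$ be the maximum of $P/G(w)$. Suppose that $R>1$, and put $\hat G=RG$. Then $P-\hat G(w)$ attains its maximum, zero, at some point. There $0<|\nabla w|^2\le2\hat G$, by (3.3).

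At this point the gradient of $P-\hat G(w)$ vanishes and its Hessian is nonpositive. This is also true if the point lies on the boundary. There the outward derivative equals $-{\rm II}(\nabla w,\nabla w)\le0$, so it must vanish at a maximum.

The vanishing of the gradient gives $w_{ee}=\hat G'-W'$, and hence $\mathcal Lw-w_{ee}=-\hat G'$. Substituting in (2.3), we see that the $W''$ terms cancel and
$$0\ge\mathcal L\big(P-\hat G(w)\big)\ge\tfrac23\hat G'^2-W'\hat G'-(\hat G''+3)|\nabla w|^2.$$
We have $W'\hat G'\le0$, and (2.5) gives $\hat G''+3=\hat G'^2/(3\hat G)-3(R-1)$. Since $|\nabla w|^2\le2\hat G$, the right hand side is at least $3(R-1)|\nabla w|^2>0$. This is a contradiction. Thus $R\le1$, which proves (3.4).

## 4 The multigravity bound

Let us define
$$\kappa(L)=\frac{s(\ell)}{\ell}=\frac{\cos^3L}{\int_0^L\cos^3z\,dz}.$$
In this section we will prove an explicit comparison with the "++" model. For all $j,k\ge1$ and every $L$ with $\kappa(L)\ge10\,m_j$,
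$$\lambda_{j+k}\le\frac{\mu_{k+1}(L)}{1-30\lambda_j/\kappa(L)^2}.\tag{4.1}$$

### 4.1 Existence of a throat

We take $\beta=\frac9{20}s(\ell)^2\ge45\ell^2\lambda_1$ and minimize, without constraints,
$$J(w)=\tfrac12E(w)+\beta\left(\tfrac1{12}v-p_+p_-\right).\tag{4.2}$$
The number $b$ will be taken sufficiently close to $\ell$.

Firstly, we show that the minimum is negative, using the level averaging familiar from capacitary inequalities [15]. Subtract from $\psi_1$ its median. Either the positive or the negative part of the result is a nonzero function $U\ge0$ with
$$E(U)\le\lambda_1\|U\|^2,\qquad {\rm vol}\{U=0\}\ge\tfrac12.$$
For $\tau>0$, let $w_\tau$ equal $-b$ where $U\le\tau/2$, equal $b$ where $U\ge\tau$, and be linear in $U$ in between. With $V(\tau)={\rm vol}\{U\ge\tau\}$ we have $p_+\ge V(\tau)$, $p_-\ge\frac12$ and $v\le V(\tau/2)-V(\tau)$. Since $\int_0^\infty V\tau\,d\tau=\frac12\|U\|^2$, it follows that
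$$\int_0^\infty J(w_\tau)\,\tau\,d\tau\le8b^2\ln2\;E(U)+\beta\left(\tfrac18-\tfrac14\right)\|U\|^2<0.$$
In the last step we used $64\ln2<45$. Hence the minimizer $w$ has $J<0$, and so $p_\pm>0$.

Secondly, $w$ solves $\mathcal Lw=-W'(w)$ with
$$W(t)=\beta\left(\tfrac1{12}+p_-\right)\chi(t)+\beta\left(\tfrac1{12}+p_+\right)\chi(-t).$$
We have $W\le\frac{13}{12}\beta=\frac{39}{40}G(\ell)<G(b)$. Therefore both (3.2) and (3.4) apply.

Thirdly, we bound the volume of the throat. One of the intervals $(-\ell,0)$ and $(0,\ell)$, say $I$, has ${\rm vol}\{w\in I\}\le v/2$. Let $\tilde w$ be the function of $w$ which rises linearly from $-b$ to $b$ across $I$ and is constant on either side. This replacement does not decrease $p_\pm$, and it gives $v(\tilde w)\le v/2$ and $\frac12E(\tilde w)=2b^2\Phi/\ell$. From $J(w)\le J(\tilde w)$ and $\frac12E(w)\ge\ell\Phi$ we get
$$v\le\frac{24\Phi}{\beta}\,\frac{2b^2-\ell^2}{\ell}.\tag{4.3}$$

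### 4.2 Counting the KK states

The first $k+1$ eigenfunctions of (2.6) span a space which contains a $k$ dimensional subspace with $\int h\,dt=0$. For $h$ in this subspace we put $f(t)=\int_{-\ell}^th$, extended by zero, and $\phi=f(w)$. Both $f$ and $f'$ vanish at $\pm\ell$, so $\phi$ lies in the domain of $\mathcal L$. Since $W'=0$ on $[-\ell,\ell]$, we have $\mathcal L\phi=h'(w)|\nabla w|^2$. Then (3.2) and (3.4) give
$$E(\phi)=\Phi\int h^2dt,\qquad\|\mathcal L\phi\|^2\le\Phi\int s^2h'^2dt\le\mu_{k+1}(L)\,E(\phi).\tag{4.4}$$
Moreover $\sup f^2\le\frac\ell2\int h^2dt$. Together with (4.3) this yields
$$\|\phi\|^2\le v\sup f^2\le\frac{12(2b^2-\ell^2)}{\beta}E(\phi)\le\frac{30}{\kappa^2}E(\phi).\tag{4.5}$$

We can choose $\phi\ne0$ orthogonal to the $k-1$ functions $\psi_{j+1},\dots,\psi_{j+k-1}$. By (4.5), the modes $\psi_0,\dots,\psi_j$ carry at most an amount $\lambda_j\|\phi\|^2\le30\lambda_jE(\phi)/\kappa^2$ of its energy. The rest lies in modes with eigenvalue at least $\lambda_{j+k}$. Hence
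$$\|\mathcal L\phi\|^2\ge\lambda_{j+k}\left(1-\frac{30\lambda_j}{\kappa^2}\right)E(\phi).$$
Comparing with (4.4) we obtain (4.1).

It remains to choose $L$. When $m_j$ is smaller than a constant depending on $k$, we take $\cos L=m_j^{1/4}$. Then $\kappa\ge\frac32m_j^{3/4}$, and (2.7) and (4.1) give $\lambda_{j+k}\le k(k+3)+C_km_j^{1/2}$.

Otherwise we take $L=\min(\pi/4,\,1/(30m_j))$, for which $\kappa\ge1/(3L)\ge10m_j$. The Schrödinger form of (2.6) has the potential $\frac34\tan^2z-\frac32$, which is negative on this interval. Thus
$$\mu_{k+1}(L)\le\left(\frac{\pi(k+1)}{2L}\right)^2,\tag{4.6}$$
and $\lambda_{j+k}\le C_km_j^2$. This completes the proof of (1.1).

## 5 The bigravity bound

We now fix $i\ge2$ and write $\lambda=\lambda_1$. In this section $C$ and the $O$ symbols depend only on $i$.

Two cases can be dealt with at once. If $\lambda$ exceeds a fixed positive constant, (1.2) follows from (1.1) by enlarging $C_i$. If $\lambda_2$ is below a sufficiently small constant $\gamma=\gamma(i)$, then $\lambda_i<(i-1)(i+2)$. This is trivial for $i=2$, and for $i>2$ it follows from (1.1) with $j=2$ and $k=i-2$. We may therefore assume that $\lambda$ is as small as we wish and that $\lambda_2\ge\gamma$.

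### 5.1 The two universes

We first show that the light wavefunction $u=\psi_1$, normalized to $\|u\|=1$, is close to a step function. That a spectral gap forces this is known from [16]. We give a short argument based on the quartic identity which underlies the sum rules of [9].

Let $c=\int u^3$ and $r=u^2-cu-1$. The function $r$ is orthogonal to $1$ and $u$, so
$$\gamma\|r\|^2\le E(r)\le E(u^2)=\tfrac43\lambda\int u^4=\tfrac43\lambda\left(1+c^2+\|r\|^2\right).$$
Thus $\|r\|^2\le C\lambda\rho^2$, where $\rho=\sqrt{c^2+4}$ is the distance between the roots of $u^2-cu-1$.

We split $Y$ into $Y_+=\{u>c/2\}$ and its complement $Y_-$, with volumes $q_\pm$, and we put $q=q_+q_-$. Let $\sigma=(c\pm\rho)/2$ on $Y_\pm$. Pointwise we have $|r|\ge\frac\rho2|u-\sigma|$, and the variance of $\sigma$ is $\rho^2q$. Hence
$$\|u-\sigma\|^2\le C\lambda,\qquad\rho^2q=1+O(\lambda^{1/2}).\tag{5.1}$$

Any $\xi\in H^1$ can be written as $\xi=a_0+a_1u+\xi_\perp$, with $a_1^2\le E(\xi)/\lambda$ and $\|\xi_\perp\|^2\le E(\xi)/\gamma$. Replacing $u$ by $\sigma$, we find constants $\xi_\pm$ such that
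$$\int_{Y_\pm}(\xi-\xi_\pm)^2\le C\,E(\xi).\tag{5.2}$$

### 5.2 The long throat

Inequality (5.2) allows us to follow the throat much closer to the two universes than in section 4. We set
$$\beta=\lambda^{12/7},\qquad\eta=\lambda^{6/7},\qquad s(\ell)^2=4\beta.$$
Then $1-\ell=O(\cos^4L)=O(\lambda^{8/7})$, which is less than $\eta$. We choose $b$ so that $G(b)>\beta$, and we minimize
$$J(w)=\tfrac12E(w)+\beta v(w)\qquad\text{subject to}\qquad p_\pm\ge q/2.\tag{5.3}$$

As a trial function we take the truncation to $[-b,b]$ of $(1+\lambda^{1/3})(2u-c)/\rho$. By (5.1) and Chebyshev's inequality, it equals $\pm b$ on $Y_\pm$ outside a set of volume $O(\lambda^{1/3}q)$. It is therefore admissible. Its energy is at most $4(1+\lambda^{1/3})^2\lambda/\rho^2$. Consequently the minimizer $w$ has
$$E(w)\le4\lambda q\left(1+O(\lambda^{1/3})\right),\qquad\Phi\le2\lambda q\left(1+O(\lambda^{1/3})\right).\tag{5.4}$$

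We must show that the constraints are not active. Let $\xi$ be the truncation of $w$ to $[\ell-\eta,\ell]$. By (3.2), $E(\xi)=\Phi\eta\le C\lambda q\eta$. The set $\{w>\ell\}$, on which $\xi=\ell$, has volume at least $q/2$. It thus meets one of $Y_\pm$, say $Y'$, in a volume of at least $q/4$. By (5.2), the constant associated with $Y'$ differs from $\ell$ by at most $C\sqrt{\lambda\eta}\le\eta/2$. Using (5.2) once more, we get
$${\rm vol}\big(Y'\cap\{w\le\ell-\eta\}\big)\le C\lambda q/\eta=C\lambda^{1/7}q.$$
In the same way one of $Y_\pm$, say $Y''$, obeys ${\rm vol}(Y''\cap\{w\ge-\ell+\eta\})\le C\lambda^{1/7}q$. Since $q_\pm\ge q$, the sets $Y'$ and $Y''$ are distinct. Changing the sign of $w$ if necessary, we have $Y'=Y_+$ and $Y''=Y_-$.

Now let $\tilde w$ be the truncation to $[-b,b]$ of $bw/(\ell-\eta)$. It equals $\pm b$ on $Y_\pm$ outside a volume $C\lambda^{1/7}q$, so it is admissible. Also $E(\tilde w)\le(1+C\eta)E(w)$. The minimality of $w$ gives
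$$v(w)\le C\lambda^{1/7}q+\frac{C\eta\lambda q}{\beta}\le C\lambda^{1/7}q.$$
The same exceptional sets show that $p_\mp\le q_\mp+C\lambda^{1/7}q$. Since $p_\pm=1-v-p_\mp$, we conclude that
$$p_\pm\ge q_\pm\left(1-C\lambda^{1/7}\right)>q/2.\tag{5.5}$$

The constraints are indeed inactive. Hence $w$ solves $\mathcal Lw=-W'(w)$ with $W(t)=\beta\chi(t)+\beta\chi(-t)$, and the gradient bound (3.4) holds. Let us define $\theta_\pm=\Phi/p_\pm$. From (5.4), (5.5) and $1/q_++1/q_-=1/q$ we obtain
$$\theta_++\theta_-\le2\lambda+O(\lambda^{8/7}).\tag{5.6}$$

### 5.3 The spectrum

Take any $f\in H^1(-\ell,\ell)$ and extend it continuously by constants. By (3.2) we have $E(f(w))=\Phi\int f'^2dt$. Inserting $1\ge|\nabla w|^2/s(w)^2$ in the throat, we also have
$$\|f(w)\|^2\ge\Phi\left[\int_{-\ell}^\ell\frac{f^2}{s^2}\,dt+\frac{f(\ell)^2}{\theta_+}+\frac{f(-\ell)^2}{\theta_-}\right].$$
By the min-max principle, $\lambda_i$ is at most the $i$-th nonzero eigenvalue of
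$$-s^2f''=\Lambda f,\qquad\pm\theta_\pm f'(\pm\ell)=\Lambda f(\pm\ell).$$

The substitution $h=f'$, with inverse $f=-s^2h'/\Lambda$, maps the nonzero spectrum of this problem onto the spectrum of
$$-(s^2h')'=\Lambda h,\qquad\pm s^2h'(\pm\ell)=-\theta_\pm h(\pm\ell).$$
The Rayleigh quotient of the latter is
$$\frac{\int_{-\ell}^\ell s^2h'^2dt+\theta_+h(\ell)^2+\theta_-h(-\ell)^2}{\int_{-\ell}^\ell h^2dt}.\tag{5.7}$$

We evaluate (5.7) on the span of $h_n\propto P_n'(\sin z)$, $n=1,\dots,i$, where $P_n$ are the Legendre polynomials. We normalize these functions in $L^2(dt)$ on $(-1,1)$. On this full interval they diagonalize $\int s^2h'^2dt$, with the distinct eigenvalues $(n-1)(n+2)$. From
$$P_n'(1)=\frac{n(n+1)}2,\qquad\int_{-1}^1P_n'(\sin z)^2\,dt=\frac{3n(n+1)}{2n+1},$$
we find $h_n(\pm1)^2=n(n+1)(2n+1)/12$.

Restricting the integrals to $(-\ell,\ell)$ lowers the numerator of (5.7) and changes the denominator by a relative amount $O(1-\ell)=O(\lambda^{8/7})$. Furthermore, $h_n(\pm\ell)=h_n(\pm1)+O(\cos^2L)$, with $\cos^2L=O(\lambda^{4/7})$. First order perturbation theory for this $i\times i$ matrix now gives
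$$\lambda_i\le(i-1)(i+2)+(\theta_++\theta_-)\,\frac{i(i+1)(2i+1)}{12}+O(\lambda^{8/7}).$$
Together with (5.6) this is (1.2).

## 6 Discussion

Let us first express the result in terms of the dimensions of the dual spin-2 operators, $m_i^2=\Delta_i(\Delta_i-3)H^2$. As $\Delta_1\to3$, inequality (1.2) reads
$$\Delta_i\le i+2+\tfrac12i(i+1)(\Delta_1-3)+O\big((\Delta_1-3)^{8/7}\big).$$
Moreover, (1.1) implies $m_{j+1}^2\le C(H^2+m_j^2)$. Therefore, whenever $m_j/m_{j+1}$ is small, $m_j/H$ is at most a universal constant times this ratio. The Compton wavelength of an isolated light graviton thus always exceeds the $AdS$ radius, as was observed in [1] for the "++" model.

The value $4H^2$ for the first heavy state is optimal for every $j$. To see this, join $j$ copies of the "++" interval into a finite crystal. Its warp factor obeys $(e^{-A})''+e^{-A}\ge0$ as a distribution. This is the five dimensional NEC, and it survives smoothing by convolution.

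The function $h=e^{3A}\partial_z\psi$ solves a Dirichlet problem with weight $e^{-3A}$. Imposing Dirichlet conditions at the junctions gives $\lambda_j\le\mu_1(L)$, which tends to zero as $L\to\pi/2$. Imposing Neumann conditions at all junctions and ends gives instead $\lambda_{j+1}\ge4$. Indeed, each cell then has one zero mode. For any other mode, $\partial_zh$ is a Dirichlet eigenfunction of $-\partial_z^2+3\tan z\,\partial_z+3\sec^2z$, and this operator has the positive solution $\cos z$ with eigenvalue 4.

As a by-product we can treat flat branes. A Minkowski vacuum obeys the curvature inequality (A.1) for every $H>0$. Taking $H,L\to0$ in (4.1) and (4.6), with $H/L$ tending to $10m_j$ from above, we get
$$m_{j+k}\le19(k+1)\,m_j.$$
The constant is crude (compare [9]), but it excludes a parametric hierarchy. This clarifies the status of the six dimensional models of [1]. The non-singular model violates the NEC, as was noted there. In the conifold model the two halves touch at a single point of a two dimensional space. Such a point has zero capacity, so modes of finite action decouple across it and the antisymmetric graviton is exactly massless. Any smooth connected resolution which respects the NEC has $m_2\le38m_1$.

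## 7 Conclusions

We have shown that additional dimensions, matter fields and warping cannot push the KK tower of a multigravity model above the Karch–Randall spectrum, up to corrections which vanish with the light masses. For bigravity, the "++" model is extremal at every level through order $m_1^2$.

Several questions remain open. We have not shown that the "++" model maximizes $m_i$ at finite $m_1/H$, and we do not claim that the exponents of our remainders are optimal. When $j$ and $k$ both exceed one, the constant $k(k+3)$ may not be the best possible. Finally, our proofs assume a smooth compact internal space. They do not directly cover the non-compact spaces and D-brane singularities allowed in [7], and they do not apply to sources which violate the NEC.

## Appendix A: The energy condition and the Bochner inequality

Let $K$ be the sum of a unit timelike vector of $AdS_4$ and a unit vector $e$ of $Y$. It is null, so the Einstein equations and the NEC give $R_{MN}K^MK^N\ge0$. The conformal transformation law of the Ricci tensor turns this into [6]
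$$\Big({\rm Ric}_Y-\nabla\nabla F+\frac{dF\otimes dF}{D-2}\Big)(e,e)\ge-3H^2.\tag{A.1}$$
For $e$ tangent to the boundary, the Israel condition makes the null component of the brane stress tensor a positive multiple of ${\rm II}(e,e)$. Here ${\rm II}$ is the second fundamental form of $\partial Y$ in the metric $ds_Y^2$, for the outward normal. Thus ${\rm II}\ge0$.

The weighted Bochner formula and (A.1), with $H=1$, give
$$\tfrac12\mathcal L|\nabla w|^2\ge|\nabla\nabla w|^2-\frac{(\nabla F\cdot\nabla w)^2}{D-2}+\nabla w\cdot\nabla\mathcal Lw-3|\nabla w|^2.$$
Let $B$ be the trace of the Hessian over the $D-5$ directions orthogonal to $\nabla w$, and let $X=\mathcal Lw-w_{ee}$. Then $\nabla F\cdot\nabla w=X-B$. The Cauchy–Schwarz inequality gives
$$|\nabla\nabla w|^2\ge w_{ee}^2+\frac{B^2}{D-5},\qquad\frac{(X-B)^2}{D-2}\le\frac{X^2}3+\frac{B^2}{D-5},$$
where the terms with $B$ are absent for $D=5$. Combining these we obtain (2.3).

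## Appendix B: The spectrum of the "++" model

With $x=\sin z$ and $\mu=(\nu-1)(\nu+2)$, equation (2.6) becomes
$$(1-x^2)h_{xx}-4xh_x+\mu h=0.$$
Its solutions are the derivatives $P_\nu'$ and $Q_\nu'$ of the Legendre functions. We write $\nu=i+\delta$ and use the reflection formula
$$P_\nu(-x)=\cos(\pi\nu)P_\nu(x)-\tfrac2\pi\sin(\pi\nu)Q_\nu(x).$$
The solution with parity $(-1)^{i-1}$ is then $\cos(\frac{\pi\delta}2)P_\nu'-\frac2\pi\sin(\frac{\pi\delta}2)Q_\nu'$, and the quantization condition reads
$$\tan\frac{\pi\delta}2=\frac\pi2\,\frac{P_\nu'(\sin L)}{Q_\nu'(\sin L)}.$$

As $L\to\pi/2$ we have $P_\nu'\to\nu(\nu+1)/2$ and $Q_\nu'\cos^2L\to1$. These limits hold uniformly on compact sets of $\nu>0$, together with their $\nu$ derivatives. Hence, in any bounded range of $\nu\ge1$, there is exactly one root near each integer and there are no others. The $i$-th root has
$$\delta=\tfrac12i(i+1)\cos^2L+o(\cos^2L),$$
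which gives (2.7).
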